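\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\mathbb P}^1}
\def\D{{\mathcal D}}
\def\Om{\Omega}
\def\bOm{\overline{\Omega}}
\def\pr{\noindent{\it Proof. }}
\def\bs{\hfill$\square$\vskip 0.2cm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{On plane domains for which the Dirichlet problem with polynomial data has rational or single-valued solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the following ``continuation problem'': {\it to find all bounded domains $\Om\subset\C$ such that for every polynomial $h(z,w)$ the solution of}
\begin{equation}\label{dp}
\Delta u=0 \ \ {\rm in}\ \Om,\qquad u(z)=h(z,\bar z)\ \ {\rm on}\ \partial\Om
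\end{equation}
{\it is rational or, more generally, continues to the whole plane without branching.} To be precise, we call $\Om$ {\it unbranched} if for every $h$ problem \eqref{dp} has a solution which is single-valued and harmonic in $\C\setminus E_h$, where $E_h$ is a closed polar set (a set of logarithmic capacity zero) disjoint from $\bOm$. The set $E_h$ may depend on $h$. Nothing is assumed about the nature of the singularities, the regularity of $\partial\Om$, or the connectivity of $\Om$. A solution is called {\it rational} (resp.\ {\it meromorphic}) if it equals $F(z)+G(\bar z)$, where $F,G$ are rational (resp.\ meromorphic in $\C$) and neither term has a pole in $\bOm$.

The classical example is an ellipse, for which all solutions are polynomials. Here and below an ellipse means the open interior, and discs are included. Another example is a concentric annulus, where the solutions are singular only at the center. More generally, the following condition turns out to be sufficient:
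\begin{equation}\label{mob}
\Om \ \mbox{\it is a M\"obius image of an ellipse or of an annulus}\ r<|z|<1,\ r>0.
\end{equation}

Two special cases of the problem have been studied. The first one is the conjecture of Khavinson and Shapiro \cite{ks} that only ellipses, and in higher dimensions ellipsoids, give solutions without singularities. Ebenfelt \cite{e} showed that for the curve $x^4+y^4=1$ infinitely many singularities appear. The conjecture was confirmed for various classes of algebraic boundaries (\cite{hs}, \cite{cs}, \cite{r}, \cite{l}) and under a bound on the degree of the solution (\cite{kst}). Recently Shao and Zhan \cite{sz} proved its polynomial form in the plane: if all polynomial data have polynomial solutions, then $\Om$ is an ellipse.

The second case is that of rational solutions. Bell, Ebenfelt, Khavinson and Shapiro \cite{beks} proved that only discs have rational solutions for all {\it rational} data. Tikaradze \cite{t} reached the same conclusion from the polynomial data together with one rational datum having a singularity in $\Om$. This extra datum excludes all non-circular ellipses, and these theorems leave open what happens for polynomial data alone.

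We solve the continuation problem completely: {\it a bounded domain is unbranched if and only if it satisfies \eqref{mob}} (Theorem \ref{main}). As a consequence, {\it all polynomial data have rational solutions, or meromorphic ones, if and only if $\Om$ is an ellipse} (Corollary \ref{rat}). This contains the theorem of \cite{sz}, and also the planar conjecture with entire solutions in place of polynomial ones. For polynomial solutions we prove more: {\it the data of degree at most $3$ already characterize ellipses, while those of degree at most $2$ do not} (Theorem \ref{cub}). The conjecture in higher dimensions is not treated here.

Our method comes from Pakovich's paper \cite{p} on the polynomial moment problem. There the vanishing of infinitely many moments is read as the vanishing of a Cauchy type integral near infinity. The integral is carried by a path in a tree, chosen so that the image of the path does not separate the plane. Hence the integral vanishes up to its singularities, and each of these, an alternating sum of branches, has to cancel. We apply this to the graph formed by the branches of the Schwarz reflection in $\partial\Om$. Paths in this graph are the ``complex lightning bolts'' of Hansen and Shapiro \cite{hs} and Lundberg \cite{l}, who used closed bolts as obstructions. The idea of following singularities under reflections is in \cite{e}, and the iteration of a Schwarz reflection is studied for quadrature domains in \cite{llmm}. The new step is to dispense with closed bolts. We construct instead an {\it infinite} path whose limit set does not separate one of its vertices from infinity.

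In the second section we define the graph and show that certain paths cannot occur in it. In the third section we deduce that $\partial\Om$ is smooth and that the Schwarz reflection has a single-valued continuation. In the fourth section we show that a vertex with three suitable neighbors would produce a forbidden path. The fifth section contains the classification. Finally, in the sixth section, which is independent of the others, we treat the data of degree at most $3$.

We use the following standard facts (see \cite{ra}, \cite{as}). Closed polar sets have zero area, do not disconnect domains, are removable for bounded holomorphic functions, and have polar preimages under non-constant holomorphic maps. For a compact polar set $P\subset\C$ there is a subharmonic function on $\C$ which equals $-\infty$ on $P$ and is harmonic elsewhere (Evans' theorem). Write $\D(f)=\int|\nabla f|^2$. If $P\subset\CP$ is compact and polar, then there are Lipschitz functions $0\le\chi\le1$ with $\D(\chi)$ arbitrarily small which vanish near $P$ and equal $1$ outside a prescribed neighborhood of $P$. We call them {\it cut-offs} for $P$. Conversely, if a domain carries continuous compactly supported functions of class $W^{1,2}$, equal to $1$ on a fixed disc, with $\D$ arbitrarily small, then its complement is polar.

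\section{Criterion for a path of reflections to be impossible}

\subsection{Cauchy type integrals}

The next lemma is the form in which we use the argument of \cite[Theorem 2.1]{p}.

\begin{lemma}\label{cau}
Let $K\subset\C^2$ be compact and let $\nu$ be a complex measure on $K$. Let $e_j$ be a bounded, finite or infinite, sequence of distinct points of $\C^2$ whose limit points lie in $K$, and let $v_j$ be non-zero vectors with $\sum|v_j|<\infty$. Suppose that
\begin{equation}\label{mom}
\int h\,d\nu=\sum_j dh_{e_j}(v_j)
\end{equation}
for every polynomial $h$. Then for any linear function $\ell$ none of the points $\ell(e_j)$ lies in the unbounded component $U$ of $\C\setminus\ell(K)$.
\end{lemma}

\pr Suppose that $t_0=\ell(e_i)\in U$. A compact subset of $U$ contains $\ell(e_j)$ for finitely many $j$ only. So we can choose a polynomial $q$ with $q(e_i)=0$ and $dq_{e_i}(v_i)=1$ which vanishes to the second order at every other $e_j$ with $\ell(e_j)=t_0$. The function
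$$
H(t)=\int\frac{q\,d\nu}{t-\ell}-\sum_j d\Big(\frac{q}{t-\ell}\Big)_{e_j}(v_j)
$$
is meromorphic in $U$. By \eqref{mom} for $h=q\ell^k$, $k\ge0$, its expansion at infinity is zero. Hence $H\equiv0$ in $U$. But $H$ has a pole at $t_0$ with residue $-1$. \bs

Let $\Pi=\{(z,\bar z):z\in\C\}$ be the real plane. The functions $z+w$ and $i(z-w)$ are both real exactly on $\Pi$. Therefore, under the assumptions of the lemma,
\begin{equation}\label{real}
K\subset\Pi\quad\mbox{implies}\quad e_j\in\Pi\ \mbox{ for all } j.
\end{equation}

\subsection{The graph of a domain}

From here to the end of subsection \ref{nec} the domain $\Om$ is unbranched. For $X\subset\C$ put $X^*=\{\bar z:z\in X\}$. Choose the solutions $u_h$ for monomials and extend them by linearity. There are closed polar sets $E=E_1\subset E_2\subset\dots$, disjoint from $\bOm$, such that $u_h$ is harmonic outside $E_m$ whenever $\deg h\le m+2$. Set
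$$
A_h(z)=\frac{\partial u_h}{\partial z}(z),\qquad
B_h(w)=\frac{\partial u_h}{\partial\bar z}(\bar w),\qquad
\theta_h=A_h(z)\,dz+B_h(w)\,dw-dh .
$$
The form $\theta_h$ is holomorphic in $(\C\setminus E_m)\times(\C\setminus E_m^*)$, and its restriction to $\Pi$ is $d(u_h-h)$.

The function $\varphi=u_{zw}-|z|^2$ vanishes on $\partial\Om$ and satisfies $\Delta\varphi=-4$. By the maximum principle it is real, and positive in $\Om$. Thus $\Om$ is a component of $\{\varphi>0\}$, and $\partial\Om$ has zero area.

The form $\theta_{zw}\wedge\theta_{z^2w}$ is not identically zero. Otherwise, near any point of $\Om$ where $\nabla\varphi\ne0$, we could write $u_{z^2w}-z^2\bar z=\Theta(\varphi)$. Taking the Laplacian gives
$$
-8z=\Theta''(\varphi)|\nabla\varphi|^2-4\Theta'(\varphi),
$$
so the regular level curves of $\varphi$ would be locally straight. This is impossible, since by Sard's theorem $\Om$ contains a compact regular level curve.

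Hence the zeros of $\theta_{zw}\wedge\theta_{z^2w}$ form a closed analytic curve in $(\C\setminus E)\times(\C\setminus E^*)$. It contains $\{(z,\bar z):z\in I\}$ for every analytic arc $I\subset\partial\Om$. Let $C$ be the union of those irreducible components which contain such an arc. Then $C$ is again a closed analytic curve. By the identity theorem each of its components is invariant under $(z,w)\mapsto(\bar w,\bar z)$, and neither coordinate is constant on it. Since polar sets do not disconnect the normalization of a component, we also have
\begin{equation}\label{th}
\theta_h=0\ \ {\rm on}\ C
\end{equation}
for every $h$, wherever $\theta_h$ is defined.

Say that $z,\zeta\in\C\setminus E$ are {\it neighbors}, and write $z\sim\zeta$, if $(z,\bar\zeta)\in C$. This symmetric relation makes $\C\setminus E$ a graph. The relation is closed in $(\C\setminus E)^2$. It is also {\it open} in the following sense: if $z\sim\zeta$, then every point close to $z$ has a neighbor close to $\zeta$.

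Call an edge $z\sim\zeta$ {\it regular} if near $(z,\bar\zeta)$ the curve $C$ is the graph of a biholomorphic map. A regular edge determines an anticonformal germ sending $z$ to $\zeta$. Call a point {\it generic} if its connected component in the graph has the following properties:
\begin{itemize}
\item no vertex lies on $\partial\Om$ or in any $E_m$, and all edges are regular;
\item the composition of the germs along any closed walk is the identity.
\end{itemize}
Such a component has no closed walks of odd length. In particular, it has no loops $z\sim z$.

Almost every point is generic. Indeed, the non-regular edges form a countable set, and the regular ones are covered by the graphs of countably many anticonformal maps. These maps have countably many compositions. On a component of its domain, a composition is either the identity or has a fixed point set of zero area. Finally, the neighbors of a set of zero area form a set of zero area.

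\subsection{Criterion}

Let $z_0\sim z_1\sim z_2\sim\dots$ be a walk starting at a generic point, and let $s_1,s_2,\dots$ be the germs of its edges. For $z$ near $z_0$ let $x_j(z)$ be $s_j\circ\dots\circ s_1(z)$ if $j$ is even, and its complex conjugate if $j$ is odd. The functions $x_j$ are holomorphic, $x_0(z)=z$, and $x_j'(z_0)\ne0$.

\begin{theorem}\label{crit}
{\rm (a)} The component of a generic point is a tree with at most one vertex in $\Om$.

{\rm (b)} Let $z_0\in\Om$ be generic and let $z_0\sim z_1\sim\dots$ be an infinite simple path. Suppose that the closure of $\{z_j\}$ is compact and disjoint from every $E_m$, and that $\sum|x_j'(z_0)|<\infty$. Let $\Lambda$ be the set of limit points of the sequence $z_j$. Then $\Lambda$ is not a single point, and no $z_j$ lies in the unbounded component of $\C\setminus(\partial\Om\cup\Lambda)$.
\end{theorem}

\pr Consider the germ $(x_{j-1},x_j)$ for odd $j$ and the germ $(x_j,x_{j-1})$ for even $j$. It takes values in $C$. Let $e_j$ be its value at $z_0$, and let $v_j$ be its derivative at $z_0$ multiplied by $(-1)^{j-1}$. Since there are no loops, $e_j\notin\Pi$. Put $\omega_j=A_h(z_j)x_j'(z_0)$ for even $j$ and $\omega_j=B_h(\bar z_j)x_j'(z_0)$ for odd $j$. By \eqref{th} we have $\omega_{j-1}+\omega_j=(-1)^{j-1}dh_{e_j}(v_j)$. The alternating sum of these equalities is
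\begin{equation}\label{alt}
\omega_0-(-1)^N\omega_N=\sum_{j=1}^N dh_{e_j}(v_j).
\end{equation}
If $z_j\in\Om$, then $|\omega_j|\le{\rm const}\cdot\max_{\partial\Om}|h(z,\bar z)|$ by the maximum principle. So in this case $\omega_j$ is the integral of $h$ against a fixed measure on $K_0=\{(z,\bar z):z\in\partial\Om\}$.

For a simple cycle $N$ is even and $x_N=x_0$, so the left side of \eqref{alt} is zero. For a simple path with both ends in $\Om$ it is an integral over $K_0$. In both cases the points $e_j$ are distinct, and \eqref{real} gives a contradiction. This proves (a).

In case (b) the gradient of each $u_h$ is bounded on $\{z_j\}$, so $\omega_N\to0$. Thus \eqref{mom} holds with $K=K_0\cup(\Lambda\times\Lambda^*)$. If $\Lambda$ is a point, then $K\subset\Pi$, contrary to \eqref{real}. The last assertion is Lemma \ref{cau} with $\ell=z$ for even $j$ and $\ell=w$ for odd $j$. \bs

\section{Application to the boundary and its Schwarz reflection}

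\subsection{Absence of corners and cusps}

\begin{proposition}
The gradient of $\varphi$ does not vanish on $\partial\Om$. Hence $\partial\Om$ consists of finitely many disjoint analytic Jordan curves.
\end{proposition}

\pr Suppose that $\nabla\varphi(p)=0$, $p\in\partial\Om$. Since $\Delta\varphi=-4$, there are Cartesian coordinates $x,y$ centered at $p$ with $\varphi_{yy}(p)<0$. By the Weierstrass preparation theorem, near $p$ the function $\varphi$ is a positive multiple of
$$
g(x)-(y-b(x))^2,
$$
where $b,g$ are real analytic and $b(0)=g(0)=g'(0)=0$. Near $p$ the set $\{\varphi>0\}$ consists of at most two horns $|y-b(x)|<\sqrt{g(x)}$, and $\Om$ contains one of them. In particular $g$ has a finite order $k\ge2$ at zero. Both sides of this horn lie in $\partial\Om$, so the whole complex germ $(y-b(x))^2=g(x)$ lies in $C$. This germ has multiplicity two and its tangent lines are real. Therefore both $z$ and $w$ have degree two on it.

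Let $k=2$. Then the germ comes from two analytic arcs crossing at $p$, and the horn has an angle $\alpha\in(0,\pi)$. If $s_1,s_2$ are the reflections in these arcs, then $(s_2\circ s_1)'(p)=e^{\pm2i\alpha}$. Choose $N\ge1$ with $e^{2iN\alpha}$ sufficiently close to $1$. Then $(s_2\circ s_1)^N$ sends a generic point close to $p$ and to the bisector of the horn back into the horn. The corresponding walk never turns back, because $s_1(z)\ne s_2(z)$ for $z\ne p$ near $p$. This contradicts Theorem \ref{crit}(a).

Let $k\ge3$. The normalization of the germ is one disc for odd $k$ and two discs for even $k$. Let $\iota_z,\iota_w$ be its involutions which interchange the points with equal $z$, resp.\ equal $w$, and let $\gamma=\iota_z\circ\iota_w$. Then $\gamma$ fixes the center of each disc and has derivative $1$ there. For odd $k$ this holds because both involutions have derivative $-1$, and for even $k$ because the two branches are tangent. Moreover, $\gamma$ is not the identity on a disc, since $z$ and $w$ together separate the points other than the centers. Thus $\gamma(\tau)=\tau+a\tau^{n+1}+\dots$ with $a\ne0$, $n\ge1$.

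By the Leau--Fatou flower theorem \cite[\S10]{m}, for every small $\tau\ne0$ one of the orbits $\tau_j=\gamma^{\pm j}(\tau)$ stays near $0$ and tends to $0$, with $\pm a\tau_j^n\sim-1/(nj)$. Then
$$
|(\gamma^{\pm1})'(\tau_j)|=1-\frac{1+1/n+o(1)}{j},
$$
and so $\sum_j|(\gamma^{\pm j})'(\tau)|<\infty$. Take $\tau$ such that $z_0=z(\tau)$ is a generic point of the horn. The two sequences of edges
$$
\tau,\ \iota_w\tau,\ \gamma\tau,\ \iota_w\gamma\tau,\ \dots\qquad{\rm and}\qquad
\iota_z\tau,\ \gamma^{-1}\tau,\ \iota_z\gamma^{-1}\tau,\ \dots
$$
define walks from $z_0$ which never turn back, and hence are simple. One of them is infinite, converges to $p$, and satisfies $\sum|x_j'(z_0)|<\infty$. This contradicts Theorem \ref{crit}(b). \bs

\subsection{Continuation of the reflection}

Let $T$ be the set of points joined to $\bOm$ by a finite walk. The least length $\delta(z)$ of such a walk is the {\it depth} of $z$. A point outside $\bOm$ and close to $\partial\Om$ is a neighbor of its Schwarz reflection, which lies in $\Om$. Since the relation $\sim$ is open, it follows that $T$ is open and $\delta$ is locally bounded on $T$.

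\begin{lemma}
Every $z\in T\setminus\bOm$ has exactly one neighbor $\sigma(z)$ of depth $\delta(z)-1$. The map $\sigma$ is antiholomorphic and open, and near $\partial\Om$ it is the Schwarz reflection.
\end{lemma}

\pr For generic $z$ the uniqueness follows from Theorem \ref{crit}(a): the point $\sigma(z)$ is the first step of the only simple path from $z$ to $\Om$. For arbitrary $z$ take a shortest walk $z=z_N\sim\dots\sim z_0\in\bOm$. Let $z_N'$ be a generic point close to $z$, and let $z_{N-1}'$ be any of its neighbors close to $z_{N-1}$. By openness these points extend to a walk $z_N'\sim\dots\sim z_0'$ close to the given one. If $z_0'\notin\Om$, we append the Schwarz reflection of $z_0'$. The result is a simple path ending in $\Om$, so $z'_{N-1}=\sigma(z_N')$.

This shows that $z_{N-1}$ is unique, and that near $(z,\bar z_{N-1})$ the curve $C$ has a single sheet over the first coordinate. The sheet defines a non-constant antiholomorphic germ which agrees with $\sigma$ at $z$ and at the generic points near $z$. Since generic points are dense, these germs agree with each other. \bs

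We put $\sigma(z)=z$ on $\bOm$, so that $\sigma$ is locally Lipschitz on $T$. Let $W$ be the component of the open set $T$ which contains $\bOm$, and let $V=W\setminus\bOm$. Let $D_1,\dots,D_c$ be the components of $\CP\setminus\bOm$, with $\infty\in D_1$. Every component of $V$ adjoins $\partial\Om$. Hence the components of $V$ are the sets $V_i=V\cap D_i$. Moreover $\sigma(W)\subset W$, because $\sigma(V_i)$ is connected and meets $\Om$.

By the {\it children} of $z\in V$ we mean the points $\zeta\in V$ with $\sigma(\zeta)=z$. If $z$ is generic, then all its neighbors in $W$ other than $\sigma(z)$ are its children. We will also use the following property:
\begin{equation}\label{prop}
\begin{array}{c}
\mbox{if $L\subset V$ and $L'\subset\C\setminus E$ are compact,}\\
\mbox{then $\{\zeta\in V\cap L':\sigma(\zeta)\in L\}$ is compact.}
\end{array}
\end{equation}
Indeed, a limit point $\zeta$ of this set is a neighbor of a point of $L$. So it lies in $T$, and hence in $W$. By continuity $\sigma(\zeta)\in L$, which excludes $\zeta\in\bOm$.

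\section{On the number of neighbors}

\subsection{Lemma about points with three neighbors}

\begin{lemma}\label{three}
The set of points of $W$ having at least three neighbors in $W$ is open, and is either empty or dense in $W$.
\end{lemma}

\pr The set is open because $\sim$ is open. Since $W$ is connected, it is enough to prove the alternative in a small disc $B$ around an arbitrary point of $W$. Choose $a\in\C\setminus E$ which is not a neighbor of this point. If $B$ is small, then $\eta=1/(\zeta-a)$ is bounded on the set of all neighbors $\zeta$ of points of $B$. Let $f$ be an Evans function for the image of $E\cup\{\infty\}$ in the $\eta$-plane. For $z\in B$ put
$$
\rho(z)=\sup\Big(\sum_{i=1}^3 f(\eta_i)+\sum_{i<j}\log|\eta_i-\eta_j|\Big),
$$
where the supremum is over triples of distinct neighbors of $z$ in $W$, and $\sup\emptyset=-\infty$.

Every term is bounded above. So along a sequence of triples on which the sum is bounded below, the three points stay away from each other and from $E\cup\{\infty\}$. If the base points converge in $B$, then the limits of the triples are neighbors of the limit point. They lie in $T$ and hence in $W$. It follows that $\rho$ is upper semicontinuous, and that the supremum is attained whenever it is finite.

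If it is attained at $z_1$, we continue the three neighbors by Puiseux series, with $z=z_1+\tau^n$. The sum becomes a harmonic function of $\tau$ which is at most $\rho(z_1+\tau^n)$, with equality at $\tau=0$. Thus $\rho$ satisfies the local submean inequality. Hence $\rho$ is either identically $-\infty$ or finite almost everywhere in $B$. \bs

\subsection{Construction of an infinite path}

\begin{theorem}\label{two}
Every point of $W$ has at most two neighbors in $W$.
\end{theorem}

\pr Suppose the contrary. By Lemma \ref{three}, each $V_i$ contains a closed disc $B_i$ near which $\sigma^{-1}$ has two univalent branches with disjoint images in $V$. We will construct a path forbidden by Theorem \ref{crit}(b).

If $W$ is bounded, let $\xi$ be a point of maximal modulus in $\overline W$. Otherwise let $\xi=\infty$. Fix a small $\varepsilon>0$. For $m\ge1$ let $\chi_m$ be a cut-off for $E_m\cup\{\xi,\infty\}$ such that $\D(\chi_m)$ and the spherical area of $\{\chi_m\ne1\}$ are at most $2^{-m}\varepsilon$. The support $L_1$ of $\chi_1$ is a compact subset of $\C\setminus E$.

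For a function $0\le\psi\le\chi_1$ on $V$ define
$$
M\psi(z)=\Big(\sum_{\zeta}\psi(\zeta)^2\Big)^{1/2},\qquad z\in V,
$$
where $\zeta$ runs over the children of $z$, counted with multiplicities. By \eqref{prop}, locally only finitely many sheets contribute to this sum. Suppose that $\psi$ is continuous and of class $W^{1,2}_{\rm loc}$. Then $M\psi$ is continuous. Outside a discrete set it is locally the Euclidean norm of finitely many $W^{1,2}$ functions, and
$$
|\nabla M\psi(z)|^2\le\sum_\zeta|\nabla\psi(\zeta)|^2\,|\sigma'(\zeta)|^{-2},
$$
where $|\sigma'|$ is the dilation factor of $\sigma$. Isolated points are removable for $W^{1,2}$. So the change of variable $z=\sigma(\zeta)$ gives
\begin{equation}\label{en}
\D(M\psi)\le\D(\psi),
\end{equation}
with both integrals taken over $V$.

Define functions on $V$ by
$$
\psi_1=\chi_1,\qquad \psi_{k+1}=\min\big(\chi_1,\dots,\chi_{k+1},\tfrac34M\psi_k\big).
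$$
This sequence decreases, because $M$ is monotone. By \eqref{en} we have $\D(\psi_{k+1})\le\varepsilon+\frac9{16}\D(\psi_k)$, so $\D(\psi_k)\le3\varepsilon$ for all $k$.

We claim that, if $\varepsilon$ is small, then every $\psi_k$ equals $1$ on at least half of the area of every $B_i$. This is clear for $k=1$. Independently of $\varepsilon$, choose smoothly bounded domains $V_i'\Subset V_i$ which together contain all the discs $B_i$ and their images under the chosen branches. If the claim holds for $k$, then the Poincar\'e inequality gives $\int_{V_i'}(1-\psi_k)^2=O(\varepsilon)$ for every $i$, uniformly in $k$. Hence for all $z\in B_i$ outside a set of area $O(\varepsilon)$ we have $\psi_k\ge0.95$ at both chosen children of $z$, and $\chi_m(z)=1$ for all $m$. Since $\frac34\cdot0.95\cdot\sqrt2>1$, at such points $\psi_{k+1}(z)=1$. The claim follows.

Consequently the limit $\psi=\lim\psi_k$ equals $1$ on at least half of $B_1$, and
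\begin{equation}\label{sub}
\psi\le\chi_m\ \ \mbox{for all } m,\qquad \psi\le\tfrac34M\psi .
\end{equation}
For $z\in B_1$ let $S_j(z)$ be the sum of $|(\sigma^j)'(\zeta)|^{-2}$ over all $\zeta\in V\cap L_1$ with $\sigma^j(\zeta)=z$. The integral of $S_j$ over $B_1$ is at most the area of $L_1$. So $\sum_j(3/4)^jS_j^{1/2}$ is integrable, and we can fix a generic point $z\in B_1$ at which this sum is finite and $\psi(z)=1$.

Consider a random path $\zeta_0=z,\zeta_1,\zeta_2,\dots$ which moves from $\zeta$ to its child $\zeta'$ with probability $\psi(\zeta')^2/M\psi(\zeta)^2$. By \eqref{sub} it is defined for all time and stays in $\{\psi>0\}$, and the transition probability is at most $\frac9{16}\psi(\zeta')^2/\psi(\zeta)^2$. Therefore $\zeta_j$ takes any given value with probability at most $(9/16)^j$. By the Cauchy--Schwarz inequality, the expectation of $|(\sigma^j)'(\zeta_j)|^{-1}$ is at most $(3/4)^jS_j(z)^{1/2}$. Hence there is a path with
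$$
\psi(\zeta_j)>0\ \ \mbox{for all } j,\qquad \sum_j|(\sigma^j)'(\zeta_j)|^{-1}<\infty .
$$

Put in front of it the simple path from $\Om$ to $z$. The resulting path is simple, since the depth increases along it. All the points $\zeta_j$ lie in the support of every $\chi_m$. So the assumptions of Theorem \ref{crit}(b) hold. The limit set $\Lambda$ is bounded and does not contain $\xi$. It is also disjoint from $W$, because the depth is locally bounded.

Thus the connected set $V_1$ does not meet $\partial\Om\cup\Lambda$. If $W$ is unbounded, then so is $V_1$. If $W$ is bounded, then the union of $V_1$, a small disc around $\xi$, and the set $\{|t|>|\xi|\}$ is connected and does not meet $\partial\Om\cup\Lambda$. In both cases the vertex $z$ lies in the unbounded component of $\C\setminus(\partial\Om\cup\Lambda)$, which contradicts Theorem \ref{crit}(b). \bs

\section{Description of unbranched domains}

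\begin{theorem}\label{main}
A bounded domain $\Om\subset\C$ is unbranched if and only if it is a M\"obius image of an ellipse or of an annulus $r<|z|<1$, $r>0$.
\end{theorem}

\subsection{Necessity}\label{nec}

By Theorem \ref{two}, every point of $V$ has at most one child, and $\sigma|_V$ takes every value at most twice. We show first that the compact set $P=\CP\setminus W$ is polar.

The map $\sigma^j$ is injective on the part of $W$ which it sends into $V$. Hence $\D(f\circ\sigma^j)\le\D(f)$ on $W$ for every Lipschitz function $f$ which is constant near $\bOm$. Fix a Lipschitz function $0\le g\le1$, equal to $1$ near $\bOm$, with compact support in $W\cap\{\delta\le1\}$. The gradient of $g\circ\sigma^j$ vanishes outside $\{\delta=j+1\}$. Therefore the function
$$
g_N=\frac1N\sum_{j=0}^{N-1}g\circ\sigma^j
$$
satisfies $\D(g_N)\le\D(g)/N$, and it vanishes where $\delta>N$. Let $\chi$ be a cut-off for $E\cup\{\infty\}$, equal to $1$ near $\bOm$, with $\D(\chi)\le N^{-2}$. The function
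$$
\min(g_N,\ \chi,\ \chi\circ\sigma,\ \dots,\ \chi\circ\sigma^{N-1})
$$
equals $1$ on $\Om$, and its Dirichlet integral is at most $(\D(g)+1)/N$. A point where it is positive is joined to $\bOm$ by a walk of length at most $N$ inside the support of $\chi$. The ends of all such walks form a compact subset of $T$. So this function has compact support in $W$. Letting $N\to\infty$, we see that $P$ is polar.

Take a value of $\sigma|_V$ with the largest number of preimages. All nearby values have all their preimages close to these. Thus $\sigma$ omits a disc in a neighborhood of $P$, and it extends antimeromorphically to each domain $D_i=V_i\cup(P\cap D_i)$.

We finish with the classical argument for quadrature domains (see \cite{d}). Let $R_i$ map the unit disc conformally onto $D_i$. Since $\sigma$ is the identity on $\partial D_i$, the formula $R_i(\tau)=\sigma(R_i(1/\bar\tau))$ for $|\tau|>1$ extends $R_i$ to a rational function. Almost every point of $\Om$ has $\deg R_i$ preimages under $R_i$, and these correspond to its preimages under $\sigma$ in $V_i$. Hence
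$$
\deg R_1+\dots+\deg R_c\le2 .
$$
If all the degrees are $1$, then $\Om$ is bounded by one circle or by two disjoint circles, and \eqref{mob} holds.

Otherwise $c=1$ and $\deg R_1=2$. Let $\iota$ be the M\"obius involution with $R_1\circ\iota=R_1$. Since $\partial\Om$ is an analytic Jordan curve, $R_1$ is univalent near the closed unit disc. So this disc is disjoint from its image under $\iota$. There is a unique pair of points symmetric with respect to both boundary circles, and $\iota$ interchanges them. After an automorphism of the unit disc these points are $0$ and $\infty$. Then $\iota(\tau)=1/(\kappa\tau)$ with $0<|\kappa|<1$, and $R_1$ is a M\"obius function of $1/\tau+\kappa\tau$. The last function maps the unit disc onto the exterior of an ellipse, so \eqref{mob} holds again. \bs

\subsection{Sufficiency}\label{suf}

A disc is unbranched, since its solutions are polynomials. The exterior of a non-circular ellipse is, up to similarity, the image of $|\tau|>1$ under $J(\tau)=\tau+\kappa/\tau$, $0<\kappa<1$. Its Schwarz reflection is $\sigma(J(\tau))=J(\kappa\bar\tau)$. For the annulus put $\sigma(z)=1/\bar z$ if $|z|\ge1$ and $\sigma(z)=r^2/\bar z$ if $|z|\le r$. Let $P=\{\infty\}$ in the first case and $P=\{0,\infty\}$ in the second. Transfer $\sigma$ and $P$ to $\Om$ by the M\"obius map.

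These formulas show that every point outside $P$ reaches $\bOm$ after finitely many applications of $\sigma$. We again call this number the depth. Furthermore, every point outside $\bOm$ has exactly one preimage, and its backward orbit accumulates only on $P$. Let $z_0=\infty,z_1,z_2,\dots$ be the backward orbit of $\infty$.

Let $u$ solve \eqref{dp}. Near $\partial\Om$, where the reflection is defined on both sides, the function $u(z)-h(z,\overline{\sigma(z)})$ is harmonic in $\Om$ and vanishes on $\partial\Om$. By the reflection principle $u$ extends across $\partial\Om$ and satisfies the classical formula
\begin{equation}\label{refl}
u(z)=-u(\sigma(z))+h(z,\overline{\sigma(z)})+h(\sigma(z),\bar z).
\end{equation}
The last two terms are harmonic wherever $z$ and $\sigma(z)$ are finite. By induction on the depth, \eqref{refl} extends $u$ harmonically to the complement of $P\cup\{z_0,z_1,\dots\}$. This set is closed and countable, hence polar. Theorem \ref{main} is proved. \bs

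Note that polar sets cannot be replaced in the theorem by sets of small positive Hausdorff dimension. For a disc with two round holes, \eqref{refl} continues $u$ to the complement of the orbit of $\infty$ and the limit set of the group generated by the three inversions. The dimension of this limit set tends to zero as the holes shrink to two distinct points.

\subsection{Case when the solutions are rational or meromorphic}

\begin{corollary}\label{rat}
Let $\Om\subset\C$ be a bounded domain.

{\rm (a)} The domain $\Om$ is unbranched with all the sets $E_h$ closed and discrete in $\C$ if and only if it is an ellipse or a concentric annulus.

{\rm (b)} The following conditions are equivalent: all polynomial data have meromorphic solutions; all polynomial data have rational solutions; $\Om$ is an ellipse.
\end{corollary}

\pr By Theorem \ref{main} we may assume \eqref{mob}. We may also assume that $\Om$ is not a disc, and we use the notation of subsection \ref{suf}.

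If $\infty\in P$, then $\Om$ is an ellipse or a concentric annulus. For an ellipse all solutions are polynomials (see \cite{ks}). For an annulus centered at $0$ the only finite singularity is $0$. The datum $|z|^2$ has the solution $a+b\log|z|$ with $b\ne0$. This solution is not meromorphic, because $\partial u/\partial z$ has a non-zero residue.

Let now $\infty\notin P$. Then the points $z_1,z_2,\dots$ are finite and distinct, and they accumulate in $\C$. It is enough to show that the solution with $h=zw$ is unbounded near each of them. Applying \eqref{refl} twice, we get near $z_1$
$$
u(z)=u(\sigma^2(z))+2\,{\rm Re}\big[(z-\sigma^2(z))\,\overline{\sigma(z)}\,\big].
$$
The point $\sigma^2(z_1)=\sigma(\infty)$ has smaller depth than every $z_j$. So it is finite and distinct from $z_1$, and $u$ is harmonic there. Since $\sigma$ maps neighborhoods of $z_1$ onto neighborhoods of $\infty$, the function $u$ is unbounded near $z_1$. By \eqref{refl} and induction it is unbounded near every $z_j$, $j\ge1$. \bs

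\section{Polynomial solutions for data of degree less than $4$}

For polynomial solutions two data are enough. As in \cite[\S4]{p}, we expand the relations between branches at infinity and compare the coefficients with the position of certain points on the unit circle.

\begin{lemma}\label{circ}
Let $\lambda_1,\lambda_2,\lambda_3$ be distinct points of the unit circle and let $r\in\{2,3\}$. Then there are no $\alpha,\beta\in\C$ such that $\lambda_i=\alpha+\beta\lambda_i^r$ for $i=1,2,3$.
\end{lemma}

\pr Otherwise the non-zero polynomial $\beta t^r-t+\alpha$ has three roots, so $r=3$ and $\beta\ne0$. Then $\sum\lambda_i=0$ and $\sum_{i<j}\lambda_i\lambda_j=-1/\beta$. But the second sum equals $\lambda_1\lambda_2\lambda_3\sum\bar\lambda_i=0$. \bs

\begin{theorem}\label{cub}
Let $\Om\subset\C$ be a bounded domain. If each of the functions $z\bar z$ and $z^2\bar z$ coincides on $\partial\Om$ with a harmonic polynomial, then $\Om$ is an ellipse.
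\end{theorem}

\pr There are polynomials
$$
\Phi_k(z,w)=F_k(z)+G_k(w)-z^kw,\qquad k=1,2,
$$
which vanish at $(z,\bar z)$ for $z\in\partial\Om$. Let $n_k=\max(\deg F_k,\deg G_k)$, and let $a_k,b_k$ be the coefficients of degree $n_k$ in $F_k,G_k$. The function $\Phi_1(z,\bar z)$ is real, strictly superharmonic, and positive in $\Om$. It has no local minima, so $\partial\Om$ has no isolated points. The greatest common divisor $\Psi$ of $\Phi_1,\Phi_2$ vanishes at all but finitely many of their common zeros. Hence $\Psi(z,\bar z)=0$ on $\partial\Om$. If $\deg\Psi\le2$, then $\partial\Om$ lies in a real conic, and the bounded domain $\Om$ is an ellipse.

Suppose that $\deg\Psi\ge3$. Then $n_1\ge3$, and the leading form of $\Phi_1$ is $a_1z^{n_1}+\bar a_1w^{n_1}$. It has no multiple factors. Therefore the curve $\Psi=0$ has three branches at infinity given by Laurent series
$$
w=S_i(z)=\lambda_iz+O(1),\qquad i=1,2,3,
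$$
with distinct $\lambda_i$ on the unit circle. If $n_2\le3$, then the coefficient of $z^3$ in the identity $\Phi_2(z,S_i(z))=0$ contradicts Lemma \ref{circ}. Hence both numbers $\nu_k=n_k-k-1$ are positive, and
\begin{equation}\label{lead}
a_k+b_k\lambda_i^{n_k}=0,\qquad a_kb_k\ne0 .
\end{equation}

Let $Z_k=z+O(1)$ and $W_k=w+O(1)$ be the Laurent series with $a_kZ_k^{n_k}=F_k$ and $b_kW_k^{n_k}=G_k$. The identity $\Phi_k(z,S_i(z))=0$ gives
\begin{equation}\label{log}
\log\frac{W_k(S_i(z))}{\lambda_iZ_k(z)}=-\frac{\lambda_i}{n_ka_k}\,z^{-\nu_k}+O(z^{-\nu_k-1}).
\end{equation}
Suppose that $\nu=\nu_k<\nu_l$, where $\{k,l\}=\{1,2\}$. Write
$$
\log(Z_k/Z_l)=\sum_{j\ge1}\alpha_jZ_l^{-j},\qquad \log(W_k/W_l)=\sum_{j\ge1}\beta_jW_l^{-j},
$$
and use $t=Z_l(z)$ as the variable. By \eqref{log} for the index $l$ we have $W_l(S_i(z))=\lambda_it\,(1+O(t^{-\nu-1}))$. Comparing the coefficients of $t^{-\nu}$ in \eqref{log} for the index $k$, we obtain
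$$
\beta_\nu\lambda_i^{-\nu}-\alpha_\nu=-\frac{\lambda_i}{n_ka_k},\qquad i=1,2,3.
$$
By \eqref{lead} we have $\lambda_i^{-\nu}=-(b_k/a_k)\lambda_i^{k+1}$, so this contradicts Lemma \ref{circ}.

Thus $\nu_1=\nu_2$, that is, $n_2=n_1+1$. But then \eqref{lead} shows that $\lambda_i=\lambda_i^{n_2}/\lambda_i^{n_1}$ does not depend on $i$, a contradiction. \bs

Note that the datum $z^2\bar z$ cannot be omitted. For $n\ge3$ and small $\varepsilon>0$, the component of $\{1+\varepsilon\,{\rm Re}\,z^n>|z|^2\}$ containing $0$ is bounded and is not an ellipse. On its boundary $z\bar z$, and therefore every polynomial of degree at most $2$, coincides with a harmonic polynomial.

\end{document}
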